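\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\bb}{\mathsf{b}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\slope}{slope}

\begin{document}
\title{Covering graphs by isometric subgraphs of small distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a weighted graph is covered by $k$ isometric subgraphs, or equivalently that a finite metric space is a union of $k$ subsets, each of which embeds into Hilbert space with distortion at most $D$.
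Mendel and Naor asked whether the whole space then embeds with distortion $O_D(\log k)$.
We show that the answer is negative for every $D>1$, and we find the correct order of growth: it is $\Theta_D(k^{D-1})$.
For coverings by trees, a logarithmic bound does hold, in a stronger sense.
A graph covered by $k$ isometric trees may have large treewidth, but it embeds into a random tree with expected distortion $O(\log k)$.
The analogous statements hold for planar graphs and for graphs of bounded treewidth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and connected, and their edges have positive lengths. A graph is \emph{unweighted} if all lengths are $1$.
We regard a graph $G$ as the metric space $(V(G),\dist_G)$.
A subgraph $H$ is \emph{isometric} if $\dist_H$ is the restriction of $\dist_G$.
A family of isometric subgraphs is an \emph{isometric vertex-covering} of $G$ if every vertex of $G$ lies in one of them, and an \emph{isometric edge-covering} if every edge does.
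The \emph{Euclidean distortion} $c_2(X)$ of a metric space $(X,d)$ is the infimum of all $D$ for which there is a map $\Phi\colon X\to\ell_2$ with
\[ d(x,y)\le|\Phi(x)-\Phi(y)|\le D\,d(x,y)\qquad\text{for all }x,y\in X.\]

Bastide, Duron, Hodor, Liu, and Nie~\cite{BDHLN} asked which properties pass from the members of a small isometric covering to the covered graph.
For coverings by $k$ paths, the pathwidth is bounded in terms of $k$ by a theorem of Dumas, Foucaud, Perez, and Todinca~\cite{DFPT}, and polynomial bounds are now known~\cite{Baste,Chen}.
Bastide et al.\ showed that this does not extend to trees, as three isometric trees can edge-cover graphs of arbitrarily large treewidth.
They also pointed out that the metrics of their examples are very simple, and asked whether such coverings allow a complicated geometry, which they measured by asymptotic dimension.

We study the metric side of their question, measured by distortion.
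Let $\uu(k,D)$ be the supremum of $c_2(G)$ over all graphs $G$ having an isometric vertex-covering by $k$ subgraphs of Euclidean distortion at most $D$.
Every finite metric space is a weighted complete graph. Hence $\uu(k,D)$ is also the supremum of $c_2(X)$ over all finite metric spaces $X=A_1\cup\dots\cup A_k$ with $c_2(A_j)\le D$ for every $j$.
We call the sets $A_j$ \emph{pieces}.

When the pieces are single points, the worst distortion is $\Theta(\log k)$, by Bourgain's embedding theorem~\cite{Bou} and the lower bound of Linial, London, and Rabinovich~\cite{LLR}.
Mendel and Naor asked whether Bourgain's theorem holds for arbitrary pieces.

\begin{question}[\cite{MN13}]\label{q:MN}
Is there a function $f$ such that $\uu(k,D)\le f(D)\log k$ for all $k\ge2$ and $D\ge1$?
\end{question}

Even the finiteness of $\uu(2,1)$ is not obvious.
It was proved by Makarychev and Makarychev~\cite{MM}, who showed that $\uu(2,D)\le 7D^2+4D$ and asked about the true dependence on the distortion and on the number of the pieces.
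Very recently, Chakarov, Mahabadi, Makarychev, and Vakilian~\cite{CMMV} replaced the previous exponential bound for $D=1$ by $\uu(k,1)=O(k^{1.128}\log k)$.
We are not aware of an earlier superlogarithmic lower bound for any fixed $D$.

We answer Question~\ref{q:MN} in the negative and determine $\uu(k,D)$ up to a constant factor for every fixed $D>1$.

\begin{theorem}\label{thm:main}
For every $D>1$, we have $\uu(k,D)=\Theta_D(k^{D-1})$.
\end{theorem}

Thus, an arbitrarily small distortion of the pieces can force a polynomial distortion of their union.
The lower bound is explicit, and it holds for edge-coverings.
Let
\[
\bb(k,D):=\prod_{q=1}^{k}\Bigl(1+\frac{D-1}{q}\Bigr)=\binom{k+D-1}{k},
\]
so that $\bb(k,D)\sim k^{D-1}/\Gamma(D)$ as $k\to\infty$.

\begin{theorem}\label{thm:lower}
Let $k$ be a positive integer, let $D>1$, and let $0<C<\bb(k,D)$.
There is a graph $G$ with $c_2(G)\ge C$ that has an isometric edge-covering by complete graphs $H_1,\dots,H_k$ with $c_2(H_j)\le D$ for every $j$.
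\end{theorem}

For two pieces this gives $\uu(2,D)\ge D(D+1)/2$, so the quadratic dependence on $D$ in the theorem of Makarychev and Makarychev is optimal.
The edge lengths can be removed at the cost of a constant factor in $D$.

\begin{corollary}\label{cor:unweighted}
For every positive integer $k$ and every $D>1$, there is an unweighted graph $G$ with $c_2(G)\ge\bb(k,D)/4$ that has an isometric edge-covering by $k$ subgraphs of Euclidean distortion at most $12D$.
\end{corollary}

The other half of Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:upper}
Let $D>1$. If a finite metric space $X$ is a union of $k$ subsets of Euclidean distortion at most $D$, then $c_2(X)=O_D(k^{D-1})$.
\end{theorem}

The number $\bb(k,D)$ is the expectation of $D^\xi$, where $\xi$ is the number of left-to-right minima of a random permutation of $k$ elements.
This is how the exponent arises in the upper bound. We order the pieces randomly and pass a Lipschitz map from piece to piece along the left-to-right minima of the distances from a point to the pieces. Each step costs a factor of about $D$, and we average over the order.

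Finally, we return to coverings by trees and by graphs of small treewidth.
Here the loss is only logarithmic. Moreover, the treewidth bound that fails for the covered graph in~\cite{BDHLN} holds for a random approximation of it.

\begin{theorem}\label{thm:minor}
Let $k\ge2$ and $t\ge3$, and let $\{H_1,\dots,H_k\}$ be an isometric vertex-covering of a graph $G$ by $K_t$-minor-free graphs.
There are a random graph $G^*$ and a random map $f\colon V(G)\to V(G^*)$ such that
\begin{enumerate}[\upshape(i)]
\item $G^*$ consists of disjoint copies of the graphs $H_1,\dots,H_k$ joined by bridges;
\item $\dist_{G^*}(f(x),f(y))\ge\dist_G(x,y)$ for all $x,y\in V(G)$;
\item $\E\dist_{G^*}(f(x),f(y))\le O(\log t\cdot\log k)\dist_G(x,y)$ for all $x,y\in V(G)$.
\end{enumerate}
\end{theorem}

If the graphs $H_j$ are all trees, all planar, or all of treewidth at most $w\ge1$, then so is $G^*$.
The factor $\log k$ is optimal: trees embed isometrically into $\ell_1$, whereas $k$-vertex expanders need distortion $\Omega(\log k)$ there~\cite{LLR}.
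For single vertices, Theorem~\ref{thm:minor} is the theorem of Fakcharoenphol, Rao, and Talwar~\cite{FRT}.
The closest earlier result is due to Sidiropoulos~\cite{Sid}, who obtained random trees with distortion $O(\log k)$ for $k$ shortest paths with a common endpoint. Our proof builds on the ideas of these two papers.

Section~\ref{sec:prelim} fixes the notation and sets up the random ordering used for the positive results.
Theorem~\ref{thm:lower} and Corollary~\ref{cor:unweighted} are proved in Section~\ref{sec:constructions}, Theorem~\ref{thm:upper} in Section~\ref{sec:upper}, and Theorem~\ref{thm:minor} in Section~\ref{sec:minor}.
Section~\ref{sec:open} lists open problems. One of them is the case $D=1$ of Question~\ref{q:MN}, which we do not settle.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$.
The norm of a Hilbert space is denoted by $|\cdot|$, direct sums are orthogonal, and $e_s$ denotes a member of an orthonormal family.
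A map $\Phi$ from a metric space to a Hilbert space has \emph{ratios in} $[\alpha,\beta]$ if $\alpha\,d(x,y)\le|\Phi(x)-\Phi(y)|\le\beta\,d(x,y)$ for all $x,y$.
For a map $F$ defined on a subset of $\Z^N$ and for $c\in[N]$, let $\partial_cF(x):=F(x+e_c)-F(x)$.

We use three classical facts.
\begin{enumerate}[(F1)]
\item Every $L$-Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to an $L$-Lipschitz map on the whole space (Kirszbraun~\cite{Kir}).
\item If $a,a'\in\Z^N$ are random vectors whose $2N$ coordinates are independent Poisson variables of mean $M$, then every Lipschitz map $F\colon\Z^N\to\ell_2$ satisfies
\[\textstyle \E|F(a)-F(a')|^2\le2M\sum_{c\in[N]}\E|\partial_cF(a)|^2.\]
This is the Poisson Poincar\'e inequality~\cite[Chapter~18]{LP}, applied to each coordinate of $F$.
\item In a uniformly random permutation, the events ``the entry at position $s$ is smaller than all earlier entries'' are independent, and the $s$th has probability $1/s$.
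\end{enumerate}

\subsection{Records and traces}\label{sec:records}

This subsection is needed only in Sections~\ref{sec:upper} and~\ref{sec:minor}.
It adapts the random order and the random radius of C\u{a}linescu, Karloff, and Rabani~\cite{CKR} and of~\cite{FRT}.

Let $(X,d)$ be a finite metric space covered by nonempty sets $A_1,\dots,A_k$.
Let $h_j(x):=d(x,A_j)$, and let $\pi_j(x)$ be a point of $A_j$ nearest to $x$.
Fix $\rho\ge2$ and let $\omega$ be uniform in $[0,1)$.
Let $r_j(x)$ be the least element of $\{0\}\cup\{\rho^{z+\omega}:z\in\Z\}$ that is at least $h_j(x)$. Thus $h_j\le r_j\le\rho h_j$. Put
\[\delta_j(x,y):=(r_j(x)+r_j(y))\,\one[r_j(x)\ne r_j(y)].\]

\begin{obs}\label{obs:rounding}
For all $j\in[k]$ and $x,y\in X$, we have $\E\,\delta_j(x,y)\le6\rho\,d(x,y)$.
\end{obs}
\begin{proof}
Let $a\le b$ be the values of $h_j$ at $x$ and $y$. Then $b-a\le d(x,y)$ and $\delta_j(x,y)\le2\rho b$. This suffices if $a\le b/2$.
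Otherwise, the rounded values differ with probability at most $\ln(b/a)/\ln\rho\le3(b-a)/b$.
\end{proof}

Now suppose that a linear order on $[k]$ is given.
An index $j$ is a \emph{record} for $x$ if $h_j(x)<h_{j'}(x)$ for all earlier $j'$. Records do not depend on $\omega$.
The \emph{trace} $\sigma(x)$ is the ordered list of the indices $j$ with $r_j(x)<r_{j'}(x)$ for all earlier $j'$.
Each of its entries is a record.
The trace starts with the first index of the order, and it ends with the first $j$ such that $x\in A_j$. From one entry to the next, $r_j(x)$ drops by a factor of at least $\rho$.

\begin{obs}\label{obs:split}
Suppose that $\sigma(x)\ne\sigma(y)$, and let $j$ be the last entry of their longest common prefix.
There is an index $j'$, not earlier than $j$, which is a record for $x$ or for $y$ and satisfies $r_j(x)+r_j(y)\le2\delta_{j'}(x,y)$.
\end{obs}
\begin{proof}
If $r_j(x)\ne r_j(y)$, take $j'=j$.
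Otherwise, their common value $r$ is positive, since the traces differ. Hence both traces continue after $j$.
Let $j'$ be the earlier of their next entries, say the one in $\sigma(x)$.
Then $r_{j'}(x)<r\le r_{j'}(y)$, so $\delta_{j'}(x,y)\ge r$.
\end{proof}

\section{Constructions}\label{sec:constructions}

Throughout this section, $D>1$ and $\kappa>1$ are fixed. One should think of $\kappa$ as close to $1$.

\subsection{Detailed statements}

We prove more than a bound on the distortion of the union: no single map is a good embedding of all the pieces at once.

\begin{theorem}\label{thm:technical}
Let $k$ be a positive integer and let $\theta>1/\bb(k,D)$.
There is a countable metric space $X=A_1\cup\dots\cup A_k$ such that the pieces have a common point, $c_2(A_j)\le\kappa^2D$ for every $j$, and no map $X\to\ell_2$ has ratios in $[\theta,1]$ on every piece.
\end{theorem}

Our spaces lie at bounded distance from a lattice $\Z^N$. They force every map that is $1$-Lipschitz on the pieces to have a small mean gradient along this lattice.

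For $a\in\Z^N$, a nonempty $S\subseteq[N]$, and a positive integer $P$, the \emph{$(S,P)$-box} at $a$ is
\[Q=a+\{x\in\Z^N: 0\le x_c<P\text{ for }c\in S,\ x_c=0\text{ for }c\notin S\}.\]
Its \emph{closure} $\overline Q$ is defined in the same way with $x_c\le P$ in place of $x_c<P$.
For $F\colon\overline Q\to\ell_2$, let
\[\slope(F,Q):=\Bigl(\frac1{|S|}\sum_{c\in S}\bigl|\E_{x\in Q}\,\partial_cF(x)\bigr|^2\Bigr)^{1/2},\]
where $x$ is uniform in $Q$. This is a seminorm in $F$. By telescoping,
\begin{equation}\label{eq:telescope}
\slope(F,Q)\le\frac2P\max_{\overline Q}|F|.
\end{equation}

Let $\|\cdot\|$ be a norm on $\R^N$, let $q$ be a positive integer, and let $\alpha,r>0$.
A \emph{$(q,\alpha,r)$-gadget} over $(\Z^N,\|\cdot\|)$ consists of a countable metric space $Y$ containing $(\Z^N,\|\cdot\|)$ as a subspace, a map $\pi\colon Y\to\Z^N$ that fixes $\Z^N$ pointwise, and pieces $A_1,\dots,A_q$ that cover $Y$ and all contain $\Z^N$. We require that
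\begin{enumerate}[(G1)]
\item $d(y,\pi(y))\le r$ for every $y\in Y$;
\item for every $j\in[q]$ there is a map $\Phi_j\colon A_j\to\R^N\oplus\ell_2$ with ratios in $[\alpha/\kappa,\kappa D\alpha]$ such that $|\Phi_j(y)-\pi(y)|\le r$ for every $y\in A_j$.
\end{enumerate}
For a box $Q$, a map $F\colon\pi^{-1}(\overline Q)\to\ell_2$ is \emph{admissible} if it is $1$-Lipschitz on $A_j\cap\pi^{-1}(\overline Q)$ for every $j$.
The box is \emph{$\theta$-flat} if $\slope(F,Q)\le\theta$ for every admissible $F$.

Let $\alpha_q:=q/(q+D-1)$. Note that $1/D\le\alpha_q\le1$ and $\alpha_1\cdots\alpha_k=1/\bb(k,D)$.
Besides the Euclidean norm, we use norms in which sparse vectors are shorter:
\[\|x\|_{q,n}:=\max\Bigl\{\alpha_q|x|,\ \max\bigl\{\langle u,x\rangle:|u|\le1,\ \|u\|_\infty\le\alpha_q/\sqrt n\bigr\}\Bigr\}.\]
They have the following properties.
\begin{enumerate}[(N1)]
\item $\alpha_q|x|\le\|x\|_{q,n}\le|x|$.
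\item If $x$ has at most $n$ nonzero coordinates, then $\|x\|_{q,n}=\alpha_q|x|$, because $\|x\|_1\le\sqrt n\,|x|$.
\item If $|x|\ge D\sqrt n\,\|x\|_\infty$, then $\|x\|_{q,n}=|x|$, because we can take $u=x/|x|$.
\end{enumerate}

The induction alternates between two statements.
\begin{description}
\item[$\mathcal E(q,\theta)$] There are $N,P,r$ and a $(q,\alpha_q,r)$-gadget over $(\Z^N,|\cdot|)$ in which every $([N],P)$-box is $\theta$-flat.
\item[$\mathcal S(q,\theta)$] There are $n,P,r$ such that for \emph{every} $N\ge n$ there is a $(q,1,r)$-gadget over $(\Z^N,\|\cdot\|_{q,n})$ in which every $(S,P)$-box with $|S|=n$ is $\theta$-flat.
\end{description}

\begin{lemma}\label{lem:shorten}
For every $\eps>0$, the statement $\mathcal E(q,\theta)$ implies $\mathcal S(q,\alpha_q\theta+\eps)$.
\end{lemma}

\begin{lemma}\label{lem:add}
For every $\eps>0$, the statement $\mathcal S(q,\theta)$ implies $\mathcal E(q+1,\theta+\eps)$.
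\end{lemma}

In $\mathcal E(q,\theta)$, the maps $\Phi_j$ preserve large distances but are allowed to contract by the factor $\alpha_q$.
Lemma~\ref{lem:shorten} spends this allowance to decrease $\theta$.
Lemma~\ref{lem:add} restores it at the price of one more piece.

\subsection{Gluing}

Both lemmas attach many spaces to a lattice, each of them reproducing distances up to an additive error.
Joining two metrics by edges of a fixed length goes back to Johnson, Lindenstrauss, and Schechtman~\cite{JLS}; see also the twisted unions in~\cite{OR}.
In the version below, the range of ratios does not grow, so the factor $\kappa$ does not accumulate during the induction.

\begin{lemma}\label{lem:glue}
For all $r>0$ and $\alpha\in(0,1]$ there is $r'$, depending only on $r,\alpha,\kappa,D$, with the following property.
Let $(B,d_B)$ be a metric space, and let $(Z_s,d_s)$ be countably many metric spaces with maps $\pi\colon Z_s\to B$ such that
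\[|d_s(z,z')-d_B(\pi z,\pi z')|\le2r\qquad\text{for all }z,z'\in Z_s.\]
Let $\pi$ be the identity on $B$.
Then $Y=B\sqcup\bigsqcup_sZ_s$ has a metric $d$, extending $d_B$ and all $d_s$, such that:
\begin{enumerate}[\upshape(i)]
\item $d(y,\pi y)\le r'$ for every $y\in Y$.
\item Let $H$ be a Hilbert space and let $\varphi\colon B\to H$ have ratios in $[\alpha,D\alpha]$. For every $s$, let $Z_s'\subseteq Z_s$, and let $\Phi_s\colon Z_s'\to H$ have ratios in $[\alpha/\kappa,\kappa D\alpha]$ and satisfy $|\Phi_s-\varphi\circ\pi|\le r$.
Then there is a map $\Phi\colon B\cup\bigcup_sZ_s'\to H\oplus\ell_2$ with ratios in $[\alpha/\kappa,\kappa D\alpha]$ and $|\Phi-\varphi\circ\pi|\le r'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $B$ and the sets $Z_s$ \emph{parts}.
View each part as a weighted complete graph, join every $z\in Z_s$ to $\pi z$ by an edge of length $r$, and let $d'$ be the path metric.
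An excursion from $B$ that enters $Z_s$ at $z$ and leaves it at $z'$ has length at least $2r+d_s(z,z')\ge d_B(\pi z,\pi z')$. Hence $d'$ extends $d_B$.
Consequently, an excursion that leaves $Z_s$ at $z$ and returns at $z'$ has length at least $2r+d_B(\pi z,\pi z')\ge d_s(z,z')$. Hence $d'$ extends $d_s$.

Let $\Lambda$ be large, and define the metric
\[d(y,y'):=\bigl(d'(y,y')^2+2\Lambda^2\,\one[y\text{ and }y'\text{ lie in different parts}]\bigr)^{1/2}.\]
For (ii), let $\Phi=(\varphi,\alpha\Lambda e_B)$ on $B$ and $\Phi=(\Phi_s,\alpha\Lambda e_s)$ on $Z_s'$, with one unit vector for each part.
Both displacement bounds hold with $r':=r+2\Lambda$, and pairs within a part have the required ratios.

Let $y,y'$ lie in different parts, and put $T:=(d_B(\pi y,\pi y')^2+2\Lambda^2)^{1/2}\ge\Lambda$.
Then $|d(y,y')-T|\le2r$ and $\alpha T-2r\le|\Phi(y)-\Phi(y')|\le D\alpha T+2r$.
So the ratio of this pair lies in $[\alpha/\kappa,\kappa D\alpha]$ once $\Lambda$ is large enough in terms of $r,\alpha,\kappa,D$.
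\end{proof}

\subsection{Shortening sparse vectors}

\begin{proof}[Proof of Lemma~\ref{lem:shorten}]
Let $Y$ be a $(q,\alpha_q,r)$-gadget over $(\Z^n,|\cdot|)$ whose $([n],P)$-boxes are $\theta$-flat.
Let $N\ge n$ and $B:=(\Z^N,\|\cdot\|_{q,n})$.
A \emph{slice} is a subset of $\Z^N$ obtained by fixing all but $n$ coordinates.
The free coordinates identify a slice $s$ with $\Z^n$. This identification extends to an affine isometric embedding $\iota_s\colon\R^n\oplus\ell_2\to\R^N\oplus\ell_2$.

For every slice $s$, let $Z_s$ be a copy of $Y$ with all distances multiplied by $\alpha_q$, and map it to $B$ by $\iota_s\circ\pi$.
By (G1) and (N2), Lemma~\ref{lem:glue} applies with the parameters $r$ and $\alpha=1$. It gives a glued space and a number $r'$ independent of $N$.
The $j$th piece of the glued space consists of $B$ and all copies of $A_j$.

By (N1), the inclusion $\varphi\colon B\to\R^N\oplus\ell_2$ has ratios in $[1,1/\alpha_q]\subseteq[1,D]$.
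On the copy of $A_j$ in $Z_s$, the map $\iota_s\circ\Phi_j$ has ratios in $[1/\kappa,\kappa D]$, because distances were multiplied by $\alpha_q$. It is within $r$ of $\iota_s\circ\pi$.
By Lemma~\ref{lem:glue}, the glued space is a $(q,1,r')$-gadget over $B$.

Let $P'$ be a multiple of $P$ with $2r'/P'\le\eps$.
Let $Q$ be an $(S,P')$-box with $|S|=n$, let $s$ be the slice containing $\overline Q$, and let $F$ be admissible.
For $x\in\overline Q$, let $F_s(x)$ be the value of $F$ at the copy of the lattice point $x$ in $Z_s$.
The restriction of $F/\alpha_q$ to $Z_s$ is admissible in $Y$.
Splitting $Q$ into $(S,P)$-boxes and averaging, we get $\slope(F_s,Q)\le\alpha_q\theta$.
A lattice point and its copy lie in a common piece, so $|F-F_s|\le r'$ on $\overline Q$.
By~\eqref{eq:telescope}, we have $\slope(F,Q)\le\alpha_q\theta+\eps$.
\end{proof}

\subsection{Adding a piece}

We cut each coordinate axis into segments of $q+1$ types. Along the segments of type $i$, we attach the previous gadget using all pieces except the $i$th.
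The embedding of the $j$th piece can then stretch the segments of type $j$ and shrink all the others.
A single map that is Lipschitz on all the pieces has no such freedom.

\begin{proof}[Proof of Lemma~\ref{lem:add}]
Let $n,P,r$ be given by $\mathcal S(q,\theta)$. Let $N\ge n$ be large, to be chosen at the end, and let $Z$ be the corresponding gadget, with pieces $A_1,\dots,A_q$.

\smallskip\noindent\emph{The space.}
A \emph{segment} is a set $\{tP,tP+1,\dots,(t+1)P\}$ with $t\in\Z$. Its \emph{type} is the $i\in[q+1]$ with $i\equiv t\pmod{q+1}$. Distinct segments of the same type are disjoint.
An \emph{$i$-cluster} is a product of $N$ sets, each of which is a segment of type $i$ or a single integer lying in no such segment.
For each $i$, the $i$-clusters partition $\Z^N$.

For every $i\in[q+1]$ and every $i$-cluster $C$, let $Z_{i,C}$ be a copy of the subspace $\pi^{-1}(C)$ of $Z$. We map it to $B:=(\Z^N,|\cdot|)$ by $\pi$.
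For $x,x'\in C$ we have $\|x-x'\|_\infty\le P$. By (N1) and (N3), the numbers $\|x-x'\|_{q,n}$ and $|x-x'|$ therefore differ by at most $D\sqrt nP$.
Together with (G1), this shows that Lemma~\ref{lem:glue} applies with the parameters $r+D\sqrt nP$ and $\alpha:=\alpha_{q+1}$.
Let $Y$ and $r'$ be the resulting space and number. Crucially, $r'$ does not depend on $N$.

Choose bijections $\nu_i\colon[q+1]\setminus\{i\}\to[q]$.
For $j\in[q+1]$, the $j$th piece of $Y$ consists of $B$ and of the copy of $A_{\nu_i(j)}\cap\pi^{-1}(C)$ in every $Z_{i,C}$ with $i\ne j$.
These pieces cover $Y$.

\smallskip\noindent\emph{Embedding the pieces.}
Let $\phi_j\colon\Z\to\R$ satisfy $\phi_j(0)=0$ and have slope $D\alpha$ on the segments of type $j$ and slope $\alpha$ on all other segments.
Since $D\alpha+q\alpha=q+1$, the function $\phi_j(t)-t$ is periodic.
Let $\varphi_j\colon B\to\R^N$ apply $\phi_j$ to every coordinate. It has ratios in $[\alpha,D\alpha]$, and $|\varphi_j(x)-x|$ is bounded.

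If $C$ is an $i$-cluster with $i\ne j$, then $\varphi_j(x)=\alpha x+b$ on $C$ for some vector $b$.
On the intersection of $Z_{i,C}$ with the $j$th piece, the map $\alpha\Phi_{\nu_i(j)}+b$ has ratios in $[\alpha/\kappa,\kappa D\alpha]$ and is within $r$ of $\varphi_j\circ\pi$.
By Lemma~\ref{lem:glue}, $Y$ is a $(q+1,\alpha_{q+1},r'')$-gadget over $B$ for some $r''$, which may depend on $N$.

\smallskip\noindent\emph{Flatness.}
Fix an integer $P'$ with $2P/P'\le\eps/2$.
Let $Q=I_1\times\dots\times I_N$ be an $([N],P')$-box, and let $F$ be admissible.
For $x\in\overline Q$, let $F_i(x)$ be the value of $F$ at the copy of $x$ in $Z_{i,C}$, where $C$ is the $i$-cluster of $x$.
This copy shares a piece with $x$, so $|F-F_i|\le r'$ on $\overline Q$.

Say that a value $t\in I_c$ has \emph{type} $i$ if $t$ and $t+1$ lie in a segment of type $i$ that is contained in $I_c$.
At most $2P$ values in $I_c$ have no type.
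Let $x$ be uniform in $Q$, and write $\E\,\partial_cF(x)=u_c+v_c+w_c$, where
\begin{align*}
u_c&:=\textstyle\sum_i\E\bigl[\one[x_c\text{ has type }i]\,\partial_cF_i(x)\bigr],\\
v_c&:=\textstyle\sum_i\E\bigl[\one[x_c\text{ has type }i]\,\partial_c(F-F_i)(x)\bigr],\\
w_c&:=\E\bigl[\one[x_c\text{ has no type}]\,\partial_cF(x)\bigr].
\end{align*}
As $|\partial_cF|\le1$, we have $|w_c|\le2P/P'\le\eps/2$.

To bound $v_c$, let $\chi_{i,c}\colon I_c\to\{-1,0,1\}$ be $1$ at the right ends and $-1$ at the left ends of the segments of type $i$ contained in $I_c$, and $0$ elsewhere.
By telescoping, the $i$th term of $v_c$ equals $\E[\chi_{i,c}(x_c)(F-F_i)(x)]$.
For fixed $i$, the variables $\chi_{i,c}(x_c)$ with $c\in[N]$ are independent, have mean zero, and have variance at most $1$.
Bessel's inequality gives
\[\textstyle\sum_c\bigl|\E[\chi_{i,c}(x_c)(F-F_i)(x)]\bigr|^2\le\E|(F-F_i)(x)|^2\le r'^2.\]
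Hence $(\sum_c|v_c|^2)^{1/2}\le(q+1)r'$.

To bound $u_c$, we condition on the following information $\mathcal F$: which of the values $x_c$ have a type, the number $\lfloor x_c/P\rfloor$ for those that do, and $x_c$ itself for the others.
Given $\mathcal F$, split the coordinates of each type into groups of size $n$, leaving fewer than $(q+1)n$ typed coordinates ungrouped.
Let $S$ be a group of type $i$.
If we also fix the coordinates outside $S$, then $x$ is uniform in an $(S,P)$-box $Q'$ whose closure lies in $\overline Q$ and in a single $i$-cluster $C$.
The restriction of $F$ to the copy of $\pi^{-1}(\overline{Q'})$ in $Z_{i,C}$ is admissible in $Z$, so $\slope(F_i,Q')\le\theta$.
By convexity,
\[\textstyle\sum_{c\in S}\bigl|\E[\partial_cF_i(x)\mid\mathcal F]\bigr|^2\le n\theta^2.\]
For an ungrouped coordinate $c$ of type $i$, we have $|\partial_cF_i(x)|\le\|e_c\|_{q,n}\le1$.
Summing over the coordinates and using convexity again, we get $\sum_c|u_c|^2\le N\theta^2+(q+1)n$.

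Altogether,
\[\slope(F,Q)\le\Bigl(\theta^2+\frac{(q+1)n}N\Bigr)^{1/2}+\frac{(q+1)r'}{\sqrt N}+\frac\eps2.\]
Since $n$ and $r'$ do not depend on $N$, this is at most $\theta+\eps$ for large $N$.
\end{proof}

\subsection{From gadgets to graphs}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
The space $Y=\Z$ with the identity map witnesses $\mathcal E(1,1)$, because $D\alpha_1=1$.
Choose $\theta_0$ with $\alpha_1\cdots\alpha_k<\theta_0<\theta$.
Applying Lemmas~\ref{lem:shorten} and~\ref{lem:add} alternately with a small enough $\eps$, we obtain $\mathcal S(k,\theta_0)$, say with parameters $n$ and $P$.

Choose $M$ such that $\theta_1:=\theta_0+2P/\sqrt{2M}$ is less than $\theta$, and let $a,a'\in\Z^N$ be as in (F2).
As $N\to\infty$, we have $|a-a'|^2/(2MN)\to1$ and $\|a-a'\|_\infty/\sqrt N\to0$ in probability.
By (N3), we can therefore fix a multiple $N$ of $n$ such that
\begin{equation}\label{eq:far}
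\theta^2\,\E\|a-a'\|_{k,n}^2>2MN\theta_1^2.
\end{equation}
Let $X$ be the gadget given by $\mathcal S(k,\theta_0)$ for this $N$.
Its pieces contain $\Z^N$ and have Euclidean distortion at most $\kappa^2D$ by (G2).

Suppose that $F\colon X\to\ell_2$ has ratios in $[\theta,1]$ on every piece.
For $x\in\Z^N$, let $\widetilde F(x)$ be the average of $F$ over the $([N],P)$-box at $x$. Then $|\widetilde F-F|\le P\sqrt N$ on $\Z^N$.
Partition $[N]$ into sets $S$ of size $n$. For each such $S$, an $([N],P)$-box is a disjoint union of $(S,P)$-boxes, and these are $\theta_0$-flat.
By convexity, $\sum_c|\partial_c\widetilde F(x)|^2\le N\theta_0^2$ for every $x$.
Now (F2) gives
\[\bigl(\E|F(a)-F(a')|^2\bigr)^{1/2}\le\sqrt{2MN}\,\theta_0+2P\sqrt N=\sqrt{2MN}\,\theta_1.\]
Since $|F(a)-F(a')|\ge\theta\|a-a'\|_{k,n}$, this contradicts~\eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
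Choose $D'\in(1,D)$ with $\bb(k,D')>C$.
Apply Theorem~\ref{thm:technical} with $D'$ in place of $D$, with $\kappa^2=D/D'$, and with $\theta=1/C$. Let $o$ be a common point of the pieces.
Some finite set $X'\subseteq X$ containing $o$ has no map to $\ell_2$ with ratios in $[\theta,1]$ on every $A_j\cap X'$.
Otherwise, we could take such maps on an increasing sequence of finite sets exhausting $X$, normalized to vanish at $o$. A pointwise limit of a subsequence of their Gram matrices would then give such a map on $X$.

Let $H_j$ be the complete graph on $A_j\cap X'$ with edge lengths given by the metric of $X$, and let $G:=\bigcup_jH_j$.
By the triangle inequality, every edge of $G$ is a shortest path, so every $H_j$ is isometric.
We have $c_2(H_j)\le D$, and $c_2(G)\ge C$ by the choice of $X'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
Apply Theorem~\ref{thm:lower} with $C=\bb(k,D)/2$.
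Scale the lengths to be at least $1$ and round them up to integers. This changes distances by a factor of at most $2$, and every edge remains a shortest path.
Replace every edge by an unweighted path of the same length.
The resulting graph has Euclidean distortion at least $C/2$, and the subdivisions $H_j'$ of the graphs $H_j$ form an isometric edge-covering of it.

Take a map $\Phi$ with ratios in $[1,2D]$ on the original vertices of $H_j'$, and extend it linearly along the subdivided edges.
For a vertex $z$ on the subdivided edge $g$, let $s(z)$ be its distance to the nearer end of $g$, and put $\Psi(z):=(\Phi(z),2Ds(z)e_g)$.
This map is $3D$-Lipschitz.
If $z$ and $z'$ lie on the same subdivided edge, then $|\Psi(z)-\Psi(z')|\ge\dist(z,z')$.
Otherwise $2D(s(z)+s(z'))\le\sqrt2\,|\Psi(z)-\Psi(z')|$, and passing through the nearer ends gives
\[\dist(z,z')\le|\Phi(z)-\Phi(z')|+(1+2D)(s(z)+s(z'))\le4|\Psi(z)-\Psi(z')|.\]
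Hence $c_2(H_j')\le12D$.
\end{proof}

\section{Euclidean distortion of graphs coverable by few pieces}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}.
Let $X=A_1\cup\dots\cup A_k$ be a finite metric space with nonempty pieces, and let $\Phi_j\colon A_j\to\ell_2$ have ratios in $[1,D]$.
We put $\gamma:=D-1$ and use the notation of Subsection~\ref{sec:records} with $\rho:=4D$.
Implicit constants in this section depend only on $D$.

As in~\cite{MM}, we move a Lipschitz map from one piece to another by Kirszbraun's theorem.
To obtain the exact exponent, the loss in this step has to be close to $D$.

\begin{lemma}\label{lem:transfer}
Let $i,j\in[k]$ and $\eps\in(0,1]$, and let $g\colon A_i\to\ell_2$ be $L$-Lipschitz.
There is a $(1+\eps)DL$-Lipschitz map $g'\colon A_j\to\ell_2$ such that for every $x\in X$,
\[|g'(\pi_jx)-g(\pi_ix)|\le4L\eps^{-1/2}(h_i(x)+h_j(x)).\]
\end{lemma}
\begin{proof}
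For $y\in A_j$, let $\hat y:=(\Phi_j(y),\sqrt{2/\eps}\,h_i(y)e_y)$.
For distinct $y,z\in A_j$,
\begin{align*}
d(\pi_iy,\pi_iz)^2&\le\bigl(d(y,z)+h_i(y)+h_i(z)\bigr)^2\\
&\le(1+\eps)\Bigl(d(y,z)^2+\frac2\eps\bigl(h_i(y)^2+h_i(z)^2\bigr)\Bigr)\le(1+\eps)|\hat y-\hat z|^2.
\end{align*}
By (F1), the map $\hat y\mapsto g(\pi_iy)$ has a $\sqrt{1+\eps}\,L$-Lipschitz extension $\tilde g$ to the whole Hilbert space.
Let $g'(y):=\tilde g(\Phi_j(y),0)$.
This map has the required Lipschitz constant, and $|g'(y)-g(\pi_iy)|\le2L\eps^{-1/2}h_i(y)$.
For $y=\pi_jx$ and $h:=h_i(x)+h_j(x)$, we have $h_i(y)\le h$ and $d(\pi_iy,\pi_ix)\le2h$. The lemma follows.
\end{proof}

Let $X_{i,n}$ be the set of all $x\in X$ for which at most $n$ indices $j$ satisfy $h_j(x)<h_i(x)$.
We extend $\Phi_i$ to this set by averaging random discontinuous extensions, a method due to Lee and Naor~\cite{LN}.

\begin{lemma}\label{lem:extension}
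For every $i\in[k]$ and every positive integer $n$, there is a map $F_{i,n}\colon X\to\ell_2$ that is $O(n^\gamma)$-Lipschitz on $X_{i,n}$ and satisfies $|F_{i,n}(x)-\Phi_i(\pi_ix)|\le O(n^{\gamma/2})\,h_i(x)$ for every $x\in X$.
\end{lemma}
\begin{proof}
Let $K:=2nk$.
Give the index $i$ the position $p(i):=k$, and give the other indices distinct, uniformly random positions in $\{k+1,\dots,K\}$, independently of $\omega$.
Order the indices by their positions.
For $k\le s\le K$, let
\[\eps_s:=(s/K)^\gamma\qquad\text{and}\qquad\lambda_s:=(1+\eps_s)D\le2D.\]

For every list $\tau$ of indices that starts with $i$ and has increasing positions, we define an $L_\tau$-Lipschitz map $g_\tau$ on its last piece.
Let $g_{(i)}:=\Phi_i$ and $L_{(i)}:=D$.
If $\tau'$ is obtained from $\tau$ by appending $j'$, let $g_{\tau'}$ be given by Lemma~\ref{lem:transfer} applied to $g_\tau$ and $\eps_{p(j')}$, and let $L_{\tau'}:=\lambda_{p(j')}L_\tau$.
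Every point lies in the last piece of its trace, so we can define
\[f(x):=g_{\sigma(x)}(x)\qquad\text{and}\qquad F_{i,n}(x):=\E f(x).\]

Let $\tau$ and $\tau'$ be consecutive prefixes of $\sigma(x)$, ending in $j$ and $j'$.
As $\eps_s$ increases with $s$, Lemma~\ref{lem:transfer} gives $|g_{\tau'}(\pi_{j'}x)-g_\tau(\pi_jx)|\le8L_\tau\eps_{p(j)}^{-1/2}r_j(x)$.
Since $\rho=4D$, this bound at least halves from one prefix to the next.
Hence, for every prefix $\tau$ of $\sigma(x)$, with last entry $j$,
\begin{equation}\label{eq:tail}
|f(x)-g_\tau(\pi_jx)|\le16L_\tau\eps_{p(j)}^{-1/2}r_j(x).
\end{equation}
Taking $\tau=(i)$ proves the second assertion, because $\eps_k^{-1/2}=(2n)^{\gamma/2}$.

For the Lipschitz bound, let $R(x)$ be the set of positions of the records for $x$.
For a set $R\subseteq\{k,\dots,K\}$, put
\[\Lambda_s(R):=\prod_{t\in R,\ k<t\le s}\lambda_t\qquad\text{and}\qquad W(R):=\sum_{s,s'\in R,\ s\le s'}\Lambda_s(R)\,\eps_s^{-1/2}.\]
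Let $x,y\in X$. Let $\tau$ be the longest common prefix of their traces, let $j$ be its last entry, and let $s:=p(j)$.
For both $z\in\{x,y\}$ we have $s\in R(z)$ and $L_\tau\le D\Lambda_s(R(z))\le DW(R(z))$.
By~\eqref{eq:tail},
\[|f(x)-f(y)|\le L_\tau d(x,y)+17L_\tau\eps_s^{-1/2}(r_j(x)+r_j(y)).\]
If the traces coincide, then the second term is zero.
Otherwise, by Observation~\ref{obs:split}, it is at most
\[34D\sum_{z\in\{x,y\}}\ \sum_{s,s'\in R(z),\ s\le s'}\Lambda_s(R(z))\,\eps_s^{-1/2}\,\delta_{p^{-1}(s')}(x,y).\]
Only the last factor depends on $\omega$. So Observation~\ref{obs:rounding} gives
\[|F_{i,n}(x)-F_{i,n}(y)|\le O\bigl(\E W(R(x))+\E W(R(y))\bigr)\,d(x,y).\]

It remains to show that $\E W(R(x))=O(n^\gamma)$ for $x\in X_{i,n}$.
All records for $x$ other than $i$ lie in $J:=\{j:h_j(x)<h_i(x)\}$, and the positions of the elements of $J$ determine $R(x)$.
Label these elements by $1,\dots,|J|$ in nondecreasing order of $h_j(x)$.
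Consider a uniformly random permutation of $[K]$. Let $R^*$ consist of $k$ and of the positions $s>k$ of its left-to-right minima.
With probability at least $1-nk/K=1/2$, the labels $1,\dots,|J|$ avoid the first $k$ positions.
Conditioned on this event, their positions are distributed as $(p(j))_{j\in J}$, and under this coupling $R(x)\subseteq R^*$.
The function $W$ is nonnegative and monotone under inclusion, so $\E W(R(x))\le2\,\E W(R^*)$.

For every fixed $\eta>0$, the sum $\sum_{s\le K}(s/K)^\eta/s$ is bounded independently of $K$. By (F3),
\[\E\Lambda_s(R^*)=\prod_{k<t\le s}\Bigl(1+\frac{\gamma+D\eps_t}t\Bigr)=O\bigl((s/k)^\gamma\bigr).\]
Given $s\in R^*$, the expected number of $s'\in R^*$ with $s'\ge s$ is at most $1+\ln(K/s)=O((K/s)^{\gamma/4})$.
Using the independence in (F3) and treating $s=k$ separately, we conclude that
\[\E W(R^*)=O\Bigl((K/k)^{3\gamma/4}+\sum_{k<s\le K}\frac1s\,(s/k)^\gamma(K/s)^{3\gamma/4}\Bigr)=O\bigl((K/k)^\gamma\bigr)=O(n^\gamma).\qedhere\]
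\end{proof}

To combine the maps $F_{i,n}$, we have to cut each of them off outside $X_{i,n}$.
We use a variable-scale form of the standard Gaussian truncation of Hilbert space; compare~\cite{MN04}.

\begin{lemma}\label{lem:truncation}
There is a map $T\colon\ell_2\times[0,\infty)\to\ell_2$ such that $|T(v,s)|\le s$ and
\[\tfrac14\min\{s,|v-v'|\}\le|T(v,s)-T(v',s')|\le2|v-v'|+3|s-s'|\]
for all $v,v'\in\ell_2$ and $s,s'\ge0$.
\end{lemma}
\begin{proof}
By a theorem of Schoenberg~\cite{Sch}, there is a map $U\colon\ell_2\to\ell_2$ with $\langle U(v),U(v')\rangle=e^{-|v-v'|^2}$. It is $\sqrt2$-Lipschitz.
For $z\in\Z$, let $\psi_z$ be the piecewise linear tent that is supported on $[2^{z-1},2^{z+1}]$ and has its peak $\psi_z(2^z)=2^z$.
For every $s$, at most two of the numbers $\psi_z(s)$ are nonzero, and their sum is $s$.
Let $T(v,s):=\bigoplus_z\psi_z(s)U(v/2^z)$.
The upper bounds hold because $\psi_z\le2^z$ and the two active tents have slopes $2$ and $-1$.

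For the lower bound, let $s>0$ and choose $z$ with $\psi_z(s)\ge s/2$. Then $2^z\le2s$.
The squared distance from $\psi_z(s)U(v/2^z)$ to the line spanned by $U(v'/2^z)$ is
\[\psi_z(s)^2\bigl(1-e^{-2|v-v'|^2/4^z}\bigr)\ge\frac{s^2}4\bigl(1-e^{-|v-v'|^2/(2s^2)}\bigr)\ge\frac1{16}\min\{s,|v-v'|\}^2.\qedhere\]
\end{proof}

The final step follows the scheme of Bourgain~\cite{Bou} and of Krauthgamer, Lee, Mendel, and Naor~\cite{KLMN}, with balls measured by the number of pieces they meet.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $m:=\lfloor\log_2k\rfloor+1$.
For $0\le t<m$, let $a_t(x)$ be the $2^t$th smallest of the numbers $h_1(x),\dots,h_k(x)$, and let $a_m(x):=\diam X$.
These functions are $1$-Lipschitz, and $a_0=0$.
For $t\in[m]$ and $i\in[k]$, let $w_{t,i}:=\max\{a_t-h_i,0\}$.
For given $x$ and $t$, at most $2^t$ indices $i$ satisfy $w_{t,i}(x)>0$, and $x\in X_{i,2^t}$ for each of them.

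The maps $\Phi_i$ do not contract distances. So by Lemma~\ref{lem:extension}, there is $B\ge1$ with $B=O(k^{\gamma/2})$ such that for all $t\in[m]$, $i\in[k]$, and $x,y\in X$,
\begin{equation}\label{eq:chart}
|F_{i,2^t}(x)-F_{i,2^t}(y)|\ge d(x,y)-B(h_i(x)+h_i(y)).
\end{equation}
Let $v_{t,i}:=(F_{i,2^t},Bh_i)$, viewed as a map to $\ell_2$, and define
\[\Psi_t(x):=2^{-t/2}\bigoplus_{i\in[k]}T\bigl(v_{t,i}(x),Bm\,w_{t,i}(x)\bigr),\qquad\Psi:=\bigoplus_{t\in[m]}\Psi_t.\]

Let $x,y\in X$ be at distance $\Delta>0$.
For each $t$, at most $2^{t+1}$ indices $i$ contribute to $\Psi_t(x)-\Psi_t(y)$.
If $w_{t,i}$ is positive at both points, then both lie in $X_{i,2^t}$, and the two values of $T$ differ by $O(2^{t\gamma}+Bm)\Delta$.
If it vanishes at one of them, then they differ by at most $2Bm\Delta$.
Therefore,
\[|\Psi(x)-\Psi(y)|^2\le\sum_{t\in[m]}O(2^{2t\gamma}+B^2m^2)\Delta^2=O(k^{2\gamma}+k^\gamma m^3)\Delta^2=O(k^{2\gamma})\Delta^2.\]

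For the lower bound, let $\Delta':=\Delta/(4B)$, and let $t\in[m]$ be least with $a_t(x)\ge t\Delta'/m$. It exists because $a_m(x)\ge\Delta$.
Then $a_{t-1}(x)\le(t-1)\Delta'/m$.
At least $2^{t-1}$ indices $i$ satisfy $h_i(x)\le a_{t-1}(x)$. For each of them, $h_i(x)\le\Delta'$ and $Bm\,w_{t,i}(x)\ge\Delta/4$.
By~\eqref{eq:chart},
\[|F_{i,2^t}(x)-F_{i,2^t}(y)|+B|h_i(x)-h_i(y)|\ge\Delta-2Bh_i(x)\ge\Delta/2,\]
so $|v_{t,i}(x)-v_{t,i}(y)|\ge\Delta/4$.
By Lemma~\ref{lem:truncation}, the corresponding values of $T$ differ by at least $\Delta/16$.
Hence $|\Psi_t(x)-\Psi_t(y)|\ge\Delta/(16\sqrt2)$, and $\Psi$ has distortion $O(k^\gamma)$.
\end{proof}

\section{Coverings by minor-free graphs}\label{sec:minor}

We turn to Theorem~\ref{thm:minor}.
We use the notation of Subsection~\ref{sec:records} with $X=V(G)$, $d=\dist_G$, $A_j=V(H_j)$, and $\rho=2$.
The excluded minor enters only through the following special case of a theorem of Conroy and Filtser.

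\begin{theorem}[{\cite[Theorem~1]{CF}}]\label{thm:padded}
For every $K_t$-minor-free graph $H$ and every $s>0$, there is a random partition of $V(H)$ into sets of diameter $O(s\log t)$ in $H$ such that each ball of radius $s$ lies in a single part with probability at least $1/2$.
\end{theorem}

We first extend such partitions to neighborhoods of the pieces, in the spirit of~\cite{LN}.

\begin{lemma}\label{lem:partition}
There is $\beta=O(\log t)$ such that for all $j\in[k]$ and $r>0$, the set $\{x:h_j(x)\le r\}$ has a random partition into sets of diameter at most $\beta r$ that separates any two of its points $x,y$ with probability at most $2d(x,y)/r$.
\end{lemma}
\begin{proof}
We proceed in independent rounds.
In each round, sample a partition of $A_j$ by Theorem~\ref{thm:padded} with $s=5r$, and independently a uniform $\zeta\in[r,2r]$.
Let $P$ be the set of vertices of $H_j$ whose ball of radius $5r$ in $H_j$ lies in a single part.
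Every unlabeled point $x$ with $d(x,P)\le\zeta$ receives a label, consisting of the number of the round and the part containing a vertex of $P$ nearest to $x$.
Two points with the same label are at distance $O(r\log t)$.

In each round, an unlabeled point $x$ is labeled with probability at least $1/2$, since this happens whenever $\pi_jx\in P$.
We may assume that $d(x,y)\le r$.
If $x$ and $y$ are labeled in the same round, then their nearest vertices in $P$ are at distance at most $5r$. As $H_j$ is isometric, the labels agree.
While both points are unlabeled, a round labels exactly one of them with probability at most $d(x,y)/r$. The expected number of such rounds is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Sample $\omega$, and then sample a partition by Lemma~\ref{lem:partition} for every $j$ and every positive value $r$ taken by $r_j$.
If $r_j(x)=r>0$, let the \emph{cell} $C_j(x)$ consist of the points $y$ with $r_j(y)=r$ that lie in the same part as $x$. If $r_j(x)=0$, let $C_j(x):=\{x\}$. Put
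\[\delta_j'(x,y):=(r_j(x)+r_j(y))\,\one[C_j(x)\ne C_j(y)].\]
Then $\delta_j'\ge\delta_j$. By Observation~\ref{obs:rounding} and Lemma~\ref{lem:partition}, we have $\E\,\delta_j'(x,y)\le16\,d(x,y)$.

Independently, order $[k]$ uniformly at random.
The \emph{address} of a point $x$ with trace $(j_0,\dots,j_l)$ is
\[(j_0,C_{j_0}(x),j_1,C_{j_1}(x),\dots,j_l).\]
For every sequence that is a prefix of some address and ends in an index $j$, the graph $G^*$ contains a copy of $H_j$.
For every such prefix of the form $(\dots,j,C,j')$, choose a point $z$ whose address starts with it. Join $\pi_jz$ in the copy for $(\dots,j)$ to $\pi_{j'}z$ in the copy for $(\dots,j,C,j')$ by an edge of length $2r_j(z)$.
The prefixes form a tree, so (i) holds.

Let $f(x)$ be the vertex $x$ in the copy for the full address of $x$.
Since $d(\pi_jz,\pi_{j'}z)\le2r_j(z)$ for each new edge, the natural map from $G^*$ to $G$ is $1$-Lipschitz. This gives (ii).

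For $j\in\sigma(x)$, let $x_j$ be the vertex $\pi_jx$ in the copy of $H_j$ on the address of $x$.
Let $j,j'$ be consecutive in $\sigma(x)$, let $r:=r_j(x)$, and let $z$ be the point chosen for the corresponding bridge.
Then $d(x,z)\le\beta r$, and both $h_j$ and $h_{j'}$ are at most $r$ at $x$ and at $z$.
As $H_j$ and $H_{j'}$ are isometric, $\dist_{G^*}(x_j,x_{j'})\le2(\beta+2)r+2r$.
Summing a geometric series, we get
\begin{equation}\label{eq:descend}
\dist_{G^*}(x_j,f(x))\le(4\beta+12)\,r_j(x).
\end{equation}

Let $x\ne y$. Take the longest common prefix of their addresses that ends in an index, and call this index $j$.
Then $x_j$ and $y_j$ lie in the same copy of $H_j$, so~\eqref{eq:descend} gives
\[\dist_{G^*}(f(x),f(y))\le d(x,y)+(4\beta+13)(r_j(x)+r_j(y)).\]
If $C_j(x)\ne C_j(y)$, then $r_j(x)+r_j(y)=\delta_j'(x,y)$.
Otherwise, the two traces continue after $j$ with different indices, and Observation~\ref{obs:split} applies.
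In both cases, $r_j(x)+r_j(y)\le2\sum_{j'}\delta'_{j'}(x,y)$, where $j'$ ranges over the records for $x$ or $y$.
The records are independent of the variables $\delta'_{j'}$, and by (F3) their expected number is at most $2(1+\ln k)$.
This proves (iii).
\end{proof}

\section{Open Problems}\label{sec:open}

By monotonicity in $D$, Theorem~\ref{thm:upper} gives $\uu(k,1)=k^{o(1)}$.
However, its constant deteriorates as $D$ tends to $1$, and our results do not decide whether $\uu(k,1)=O(\log k)$.
A positive answer to the following question would settle this remaining case of Question~\ref{q:MN}.

\begin{question}
Is $\uu(k,D)=O(\bb(k,D)\log k)$ for all $k\ge2$ and $D\ge1$, with an absolute implicit constant?
\end{question}

For unweighted graphs and $D>12$, Corollary~\ref{cor:unweighted} and Theorem~\ref{thm:upper} place the exponent of $k$ between $D/12-1$ and $D-1$.

\begin{question}
What is the correct exponent for isometric coverings of unweighted graphs?
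\end{question}

Finally, the random tree given by Theorem~\ref{thm:minor} need not be a subgraph of $G$.

\begin{question}
Does every graph with an isometric vertex-covering by $k\ge2$ trees have a random spanning tree that stretches each distance by a factor of $O(\log^{c}k)$ in expectation, for an absolute constant $c$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Baste} J.~Baste, L.~De Meyer, U.~Giocanti, E.~Objois, and T.~Picavet. A polynomial bound on the pathwidth of graphs edge-coverable by $k$ shortest paths. arXiv:2510.02901, 2025.

\bibitem{BDHLN} P.~Bastide, J.~Duron, J.~Hodor, W.~Liu, and X.~Nie. Covering graphs by isometric trees. arXiv:2511.03524, 2025.

\bibitem{Bou} J.~Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel J. Math.}, 52:46--52, 1985.

\bibitem{CKR} G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 34:358--372, 2005.

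\bibitem{CMMV} D.~Chakarov, S.~Mahabadi, Y.~Makarychev, and A.~Vakilian. Bourgain's theorem for a union of Euclidean metric spaces. arXiv:2611.08546, 2026.

\bibitem{Chen} L.-H.~Chen, F.~Foucaud, L.-J.~Hung, R.~Klasing, L.~Lorieau, and P.~Rossmanith. Polynomial pathwidth for graphs vertex-coverable by few shortest paths and algorithms for quasi-shortest path covers. arXiv:2610.30458, 2026.

\bibitem{CF} J.~Conroy and A.~Filtser. How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs. arXiv:2504.00278, 2025.

\bibitem{DFPT} M.~Dumas, F.~Foucaud, A.~Perez, and I.~Todinca. On graphs coverable by $k$ shortest paths. \emph{SIAM J. Discrete Math.}, 38, 2024.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.}, 69:485--497, 2004.

\bibitem{JLS} W.~B.~Johnson, J.~Lindenstrauss, and G.~Schechtman. Extensions of Lipschitz maps into Banach spaces. \emph{Israel J. Math.}, 54:129--138, 1986.

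\bibitem{Kir} M.~D.~Kirszbraun. \"Uber die zusammenziehende und Lipschitzsche Transformationen. \emph{Fund. Math.}, 22:77--108, 1934.

\bibitem{KLMN} R.~Krauthgamer, J.~R.~Lee, M.~Mendel, and A.~Naor. Measured descent: a new embedding method for finite metrics. \emph{Geom. Funct. Anal.}, 15:839--858, 2005.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LN} J.~R.~Lee and A.~Naor. Extending Lipschitz functions via random metric partitions. \emph{Invent. Math.}, 160:59--95, 2005.

\bibitem{LLR} N.~Linial, E.~London, and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica}, 15:215--245, 1995.

\bibitem{MM} K.~Makarychev and Y.~Makarychev. A union of Euclidean metric spaces is Euclidean. \emph{Discrete Analysis}, 2016:14, 2016.

\bibitem{MN04} M.~Mendel and A.~Naor. Euclidean quotients of finite metric spaces. \emph{Adv. Math.}, 189:451--494, 2004.

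\bibitem{MN13} M.~Mendel and A.~Naor. Ultrametric skeletons. \emph{Proc. Natl. Acad. Sci. USA}, 110:19256--19262, 2013.

\bibitem{OR} M.~Ostrovskii and B.~Randrianantoanina. On $L_1$-embeddability of unions of $L_1$-embeddable metric spaces and of twisted unions of hypercubes. arXiv:2104.07828, 2021.

\bibitem{Sch} I.~J.~Schoenberg. Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.}, 44:522--536, 1938.

\bibitem{Sid} A.~Sidiropoulos. Optimal stochastic planarization. In \emph{Proceedings of FOCS}, 2010. arXiv:1004.1666.

\end{thebibliography}
\end{document}
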